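\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb,bbm}
\usepackage[bookmarksnumbered=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{keywords}{Keywords}
\newtheorem*{subjclass}{AMS MSC 2020}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}

\title{The number of Neumann eigenvalues below the first Dirichlet eigenvalue in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
How many Neumann eigenvalues of a bounded Lipschitz domain in $\R^d$ must lie below its first Dirichlet eigenvalue? We determine the exponential growth rate of this number. It is $\frac12(1+\sqrt2)^{\sqrt2}\approx1.739$, and it is attained by balls. The best lower bound we know of in the literature is $e/2\approx1.359$. The same number counts the Neumann frequencies at which solutions of the Helmholtz equation are controlled by their boundary values, and we estimate the constants involved by the exit time method that Mariano, Panzo and Wang used for the Hot Spots constant. The main new ingredient is a lower bound for the Neumann counting function. It also shows that, as $d\to\infty$, the ball maximizes the $k$-th Neumann eigenvalue among domains of given volume up to a factor $1+o(1)$, whenever $k$ grows faster than every power of $d$.
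\end{abstract}

\begin{keywords}
Dirichlet and Neumann eigenvalues, maximum principle, exit time, Schatten norm, Gaussian maximizer.
\end{keywords}

\begin{subjclass}
Primary 35P15, 35B50; Secondary 60J65, 47B10, 49Q10.
\end{subjclass}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

\subsection{Comparing Dirichlet and Neumann eigenvalues}

It is a classical fact that several Neumann eigenvalues of a domain can lie below its first Dirichlet eigenvalue, and that at least two always do. This paper asks how many must do so when the dimension is large.

Throughout, $D\subset\R^d$ is a bounded Lipschitz domain with $d\geq2$, and $|D|$ is its volume. The Neumann and Dirichlet eigenvalues of $-\Delta$ on $D$, repeated according to multiplicity, are
\[
0=\mu_1<\mu_2\leq\mu_3\leq\dots\qquad\text{and}\qquad 0<\lambda_1<\lambda_2\leq\lambda_3\leq\dots
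\]
The unit ball is denoted by $B$ and its volume by $\omega_d$.

\begin{definition}
For $\Lambda>0$ put $N(D,\Lambda):=\#\{k:\mu_k(D)<\Lambda\}$, and let
\[
n(D):=N\big(D,\lambda_1(D)\big),\qquad n_d:=\min\{n(D):D\subset\R^d\text{ is a bounded Lipschitz domain}\}.
\]
\end{definition}

P\'olya \cite{Polya} proved that $\mu_2<\lambda_1$ in the plane. Friedlander \cite{Friedlander} and Filonov \cite{Filonov05} extended this to $\mu_{i+1}<\lambda_i$ for all $i$ and all $d\geq2$. For convex domains, Payne \cite{Payne} in the plane and Levine and Weinberger \cite{LW} in general obtained $\mu_{i+d}\leq\lambda_i$. The \emph{Levine--Weinberger conjecture} asserts that convexity is not needed here; see \cite{BLP}, and see \cite{Rohleder} for a proof on simply connected planar domains. The quantity $n(D)$ was studied by Cox, MacLachlan and Steeves \cite{CMS}, and the growth of the gap between the two spectra by Freitas \cite{Freitas}.

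In high dimensions a shift by $d$ is far from the truth. Kr\"oger's inequality \cite{Kroger} gives
\begin{equation}\label{eq:Kroger}
N(D,\Lambda)\geq\frac{2}{d+2}\,\frac{\omega_d|D|\Lambda^{d/2}}{(2\pi)^d},
\end{equation}
and together with the Faber--Krahn inequality it yields
\begin{equation}\label{eq:old}
\liminf_{d\to\infty}n_d^{1/d}\geq\frac e2\approx1.359.
\end{equation}
We attribute \eqref{eq:old} to Filonov \cite{FilonovLarge}, and we know of no better rate. It is much smaller than the rate for balls. The loss is not caused by the factor $2/(d+2)$. Even P\'olya's conjecture, which removes that factor from \eqref{eq:Kroger}, would give the same number $e/2$.

\subsection{Maximum principle constants}

The number $n(D)$ also governs the extent to which Neumann eigenfunctions are controlled by their boundary values.

\begin{definition}\label{def:M}
The $k$-th \textbf{maximum principle constant} $\M_k(D)\in[1,\infty]$ is the smallest $M$ such that
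\[
\max_{\overline D}w\leq M\max_{\partial D}w^+
\]
for every $w\in C^2(D)\cap C(\overline D)$ with $\Delta w+\mu_k(D)w=0$ in $D$. Here $w^+=\max(w,0)$, and $\M_k(D)=\infty$ if no finite $M$ works. We write $\M_{k,d}$ for the supremum of $\M_k(D)$ over all bounded Lipschitz domains in $\R^d$.
\end{definition}

Neumann eigenfunctions are continuous on $\overline D$ by \cite[Proposition 3.6]{Nittka}. So if $k\geq2$ and $\M_k(D)$ is finite, then every eigenfunction for $\mu_k$ changes sign on $\partial D$, and its global maximum is at most $\M_k(D)$ times its boundary maximum.

For $k=2$, the ratio of these two maxima is the subject of the Hot Spots constant of Steinerberger \cite{Steinerberger}. Mariano, Panzo and Wang \cite{MPW} bounded that constant by $\sqrt e+o(1)$ as $d\to\infty$, and de Dios Pont, Hsu and Taylor \cite{DHT} later found its exact value in every dimension.

To estimate $\M_k(D)$ we follow the scheme of \cite{MPW}, which has two steps. First, the ratio $\mu_2/\lambda_1$ is bounded by comparing both eigenvalues with the volume. Second, Brownian motion is stopped at the boundary, and Vogt's tail estimate \cite{Vogt} for the exit time turns the ratio bound into a maximum principle. The second step applies at any frequency. The first rests on the Szeg\H{o}--Weinberger inequality \cite{Weinberger}, which says that the ball maximizes $\mu_2$. The maximizer of $\mu_3$ was found by Bucur and Henrot \cite{BH}, and no maximizer is known for larger indices. Our lower bound for $N(D,\Lambda)$ supplies a substitute for the Szeg\H{o}--Weinberger inequality at large indices.

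The \textbf{main contributions} of this paper are as follows.
\begin{enumerate}
\item The exact exponential growth rate of $n_d$; see Theorem \ref{thm:rate}. It comes from an explicit lower bound for $N(D,\Lambda)$ that holds in every dimension; see Theorem \ref{thm:count}.

\item The asymptotic solution of the problem of maximizing $\mu_k$ at fixed volume, for all $k$ beyond polynomial size in $d$; see Theorem \ref{thm:ball}.

\item The Levine--Weinberger inequality, with an exponentially large shift, for arbitrary domains of large dimension and all $i\leq d^{d/5}$; see Corollary \ref{cor:LW}.

\item The exponential threshold in $k$ for the finiteness of $\M_{k,d}$, and the sharp growth of $\log\M_{k,d}$ at intermediate indices; see Theorems \ref{thm:iff} and \ref{thm:asymptotic}.
\end{enumerate}
We do not determine $n_d$ exactly for a given $d$, and we do not prove the Levine--Weinberger conjecture for all indices.

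Section \ref{sec:results} contains the precise statements. In Section \ref{sec:prelim} we count the eigenvalues of the ball and prove a Schatten norm inequality for the Gaussian kernel. The main results are proved in Section \ref{sec:proofs}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Main results}\label{sec:results}

We begin with the link between $n(D)$ and the maximum principle. Let $(W_t)$ be Brownian motion with generator $\Delta$, and let $\tau_D$ be its first exit time from $D$. Vogt's estimate \cite[Theorem 2.1]{Vogt} states that for $0<\theta\leq1$ and $t\geq0$,
\begin{equation}\label{eq:Vogt}
\sup_{x\in D}\mathbb P_x(\tau_D>t)\leq V_\theta\,e^{-(1-\theta)\lambda_1t},\qquad V_\theta:=2^{1/4}\left(\frac{1+\theta^{-1/2}}{2}\right)^{d/2}.
\end{equation}
The bound in the following theorem is the one from \cite[Theorem 2]{MPW}, used at a general frequency.

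\begin{thm}\label{thm:iff}
We have $\M_k(D)<\infty$ if and only if $k\leq n(D)$. If $\mu_k(D)/\lambda_1(D)\leq r<1$ and $0<\theta<1-r$, then
\begin{equation}\label{eq:Mbound}
\M_k(D)\leq\frac{1-\theta}{1-\theta-r}\,V_\theta^{\,r/(1-\theta)}.
\end{equation}
\end{thm}

The counting bound is expressed through the scale invariant quantity
\[
\kappa(D,\Lambda):=\frac{\Lambda|D|^{2/d}}{2\pi e\,d}
\]
and the increasing concave function
\[
H(s):=(1+s)\log(1+s)-s\log s,\qquad H(0):=0,\qquad H'(s)=\log(1+1/s).
\]

\begin{thm}\label{thm:count}
Let $\Lambda>0$ and $0<\epsilon<1$, and define $s>0$ by $s(1+s)=(1-\epsilon)\kappa(D,\Lambda)$. Then
\begin{equation}\label{eq:count}
N(D,\Lambda)\geq\epsilon\exp\Big(dH(s)-H'(s)\sqrt{2d\,s(1+s)\log(1/\epsilon)}\Big).
\end{equation}
In particular,
\begin{equation}\label{eq:count_simple}
N(D,\Lambda)\geq\epsilon\exp\Big(dH(s)-\sqrt{2d\log(1/\epsilon)}\Big).
\end{equation}
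\end{thm}

The leading term of the exponent is optimal at every value of $\kappa$.

\begin{cor}\label{cor:table}
Fix $\kappa>0$ and let $s>0$ solve $s(1+s)=\kappa$. The minimum of $N(D,\Lambda)^{1/d}$ over all pairs $(D,\Lambda)$ with $\kappa(D,\Lambda)=\kappa$ tends to $e^{H(s)}$ as $d\to\infty$, and balls attain this limit.
\end{cor}

The table compares this limit with the rate $e\sqrt\kappa$ given by \eqref{eq:Kroger}, with entries rounded to three decimals.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$\kappa$ & $1/16$ & $1/8$ & $1/4$ & $1$ & $2$\\
\hline\hline
rate from \eqref{eq:Kroger} & $0.680$ & $0.961$ & $1.359$ & $2.718$ & $3.844$\\
\hline
sharp rate $e^{H(s)}$ & $1.256$ & $1.439$ & $1.739$ & $2.933$ & $4.000$\\
\hline
\end{tabular}
\end{center}

The first Dirichlet eigenvalue of the ball corresponds in the limit to $\kappa=1/4$. This leads to the answer to our question.

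\begin{thm}\label{thm:rate}
Let $\varrho:=\frac12(1+\sqrt2)^{\sqrt2}\approx1.739$. As $d\to\infty$,
\[
\log n_d=d\log\varrho+O\big(\sqrt{d\log d}\big),
\]
and the same is true of $\log n(B)$. In particular, $n_d^{1/d}\to\varrho$.
\end{thm}

\begin{cor}\label{cor:LW}
Let $1<b<\varrho$. For all sufficiently large $d$, every bounded Lipschitz domain in $\R^d$ satisfies
\[
\mu_{i+\lfloor b^d\rfloor}<\lambda_i\qquad\text{for }1\leq i\leq d^{d/5}.
\]
\end{cor}

Theorem \ref{thm:count} is precise enough to cover indices that are not of exponential size. The next result plays the part of the Szeg\H{o}--Weinberger inequality.

\begin{thm}\label{thm:ball}
For every $\eta\in(0,1)$ there are constants $C$ and $d_0$ such that, whenever $d\geq d_0$, $k\geq d^C$ and $|D|=|B|$, we have
\[
\mu_k(D)\leq(1+\eta)\,\mu_k(B).
\]
\end{thm}

\begin{rem}
A lower bound on $k$ is needed. Let $D$ be the product of an interval of length $2/\sqrt d$ and a $(d-1)$-dimensional ball, with $|D|=|B|$. The radius of that ball tends to $1$, and separation of variables gives $\mu_{d+1}(D)\geq(2-o(1))d$. On the other hand, $\mu_{d+1}(B)=\mu_2(B)<d+2$.
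\end{rem}

Finally we combine the two steps of the scheme.

\begin{thm}\label{thm:asymptotic}
Let $k=k(d)$ and let $d\to\infty$.
\begin{enumerate}
\item[(i)] If $\limsup k^{1/d}<\varrho$, then $\log\M_{k,d}=O(d)$. If $\liminf k^{1/d}>\varrho$, then $\M_{k,d}=\infty$ for all large $d$.
\item[(ii)] If $\log k=o(d)$ and $\log k/\log d\to\infty$, then
\[
\log\M_{k,d}=(1+o(1))\,\frac{\mu_k(B)}{2d}.
\]
\end{enumerate}
\end{thm}

\begin{rem}
Since $\mu_2(B)\sim d$, the expression in (ii) evaluated at $k=2$ is the logarithm of the constant $\sqrt e$ of \cite{MPW}. The lower bounds in Theorem \ref{thm:asymptotic} refer to all Helmholtz solutions, as in Definition \ref{def:M}. We do not claim that Neumann eigenfunctions attain them.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminary results}\label{sec:prelim}

\subsection{Eigenvalues of the ball}

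Let $j_{\nu,m}$ be the $m$-th positive zero of the Bessel function $J_\nu$. We use the following facts from \cite[Chapter XV]{Watson}: $j_{\nu,m}$ increases with $\nu\geq0$, $j_{1/2,m}=m\pi$, and $j_{\nu,1}=\nu+O(\nu^{1/3})$ as $\nu\to\infty$. Since $\lambda_1(B)=j_{d/2-1,1}^2$, the last fact and Stirling's formula give
\begin{equation}\label{eq:ball_facts}
\frac{\lambda_1(B)}{d^2}=\frac14+O(d^{-2/3}),\qquad \alpha_d:=\frac{d\,\omega_d^{2/d}}{2\pi e}=1+O\Big(\frac{\log d}{d}\Big).
\end{equation}
We also have $\alpha_d\leq1$, because $\Gamma(x+1)\geq(x/e)^x$. Note that
\begin{equation}\label{eq:kappa_ball}
\kappa(D,\Lambda)=\frac{\alpha_d\Lambda}{d^2}\qquad\text{when }|D|=|B|.
\end{equation}

\begin{lem}\label{lem:ball}
Let $d\geq3$ and $\Lambda\geq0$, and let $L\geq0$ be the largest integer with $L(L+d-2)\leq\Lambda$. Then
\[
\#\{k:\mu_k(B)\leq\Lambda\}\leq d\binom{L+d}{d}\leq d\,e^{dH(L/d)}.
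\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:ball}]
Separate variables. In the sector of a spherical harmonic of degree $\ell$, the angular part of the energy alone is at least $\ell(\ell+d-2)$ times the squared norm. So only degrees $\ell\leq L$ contribute.

In each sector the Dirichlet form domain has codimension one in the Neumann form domain. The Dirichlet eigenvalues of the sector are $j_{\ell+d/2-1,m}^2\geq m^2\pi^2$. Hence each sector has at most $1+\sqrt\Lambda/\pi$ Neumann eigenvalues in $[0,\Lambda]$. Since $\Lambda<(L+1)(L+d-1)\leq(L+d/2)^2$ and $d\geq3$, this number is at most $(L+d)/2$.

The spherical harmonics of degree at most $L$ span a space of dimension
\[
\binom{L+d-1}{d-1}+\binom{L+d-2}{d-1}\leq\frac{2d}{L+d}\binom{L+d}{d}.
\]
Multiplying the two bounds gives the first inequality. The second is the standard estimate $\binom{L+d}{d}\leq(L+d)^{L+d}/(L^Ld^d)$.
\end{proof}

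\subsection{Schatten norms of the Gaussian kernel}

For a compact operator $A$, let $\|A\|_p$ be the $\ell^p$ norm of its singular values. Let $\gamma_d$ be the standard Gaussian measure on $\R^d$ and let $\mathcal H_d:=L^2(\R^d,\gamma_d)$. The functions $e_x(\xi):=e^{i\xi\cdot x}$ are unit vectors in $\mathcal H_d$, with
\[
\langle e_x,e_y\rangle=e^{-|x-y|^2/2}.
\]
The orthogonal projection $\Pi_x$ onto $e_x$ depends continuously on $x$ in trace norm. For $f\in L^1(\R^d)$, define
\[
T(f):=\int_{\R^d}f(x)\,\Pi_x\dd x.
\]
We use the same letter $T$ in every dimension. The following properties are immediate.
\begin{enumerate}
\item[(T1)] We have $\|T(f)\|_p\leq\|T(f)\|_1\leq\|f\|_{L^1}$. If $0\leq f\leq g$, then $0\leq T(f)\leq T(g)$, and so $\|T(f)\|_p\leq\|T(g)\|_p$.
\item[(T2)] The norm $\|T(f)\|_p$ is unchanged when $f$ is composed with an orthogonal map. Moreover, $T(f\otimes g)=T(f)\otimes T(g)$.
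\item[(T3)] If $f\geq0$, then $T(f)$ has the same nonzero eigenvalues as the integral operator with kernel $\sqrt{f(x)}\,e^{-|x-y|^2/2}\sqrt{f(y)}$. Indeed, the two operators are $SS^*$ and $S^*S$, where $Sh=\int h(x)\sqrt{f(x)}\,e_x\dd x$.
\end{enumerate}

We need to bound $\|T(\mathbbm 1_D)\|_p$ in terms of $|D|$. For integer $p$, bounds of this kind follow from rearrangement; compare \cite{RRS}. Our application needs $p$ close to $1$, so a different argument is required. Its first ingredient is an inequality of King \cite{King}, whose short proof we include.

\begin{lem}\label{lem:King}
Let $p\geq1$, and let $F\geq0$ be a continuous function on $\R^d\times\R^d$ that is bounded by a Gaussian. Put $G(x):=\|T(F(x,\cdot))\|_p$. Then $\|T(F)\|_p\leq\|T(G)\|_p$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:King}]
We have $T(F)=\int\Pi_x\otimes T(F(x,\cdot))\dd x$. The integrand is continuous in trace norm and has Gaussian decay. By passing to Riemann sums and then to finite rank approximations, it suffices to prove that
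\[
\Big\|\sum_{i=1}^m\Pi_{x_i}\otimes B_i\Big\|_p\leq\Big\|\sum_{i=1}^mb_i\Pi_{x_i}\Big\|_p,\qquad b_i:=\|B_i\|_p,
\]
for nonzero positive semidefinite matrices $B_i$.

Let $U:\mathbb C^m\to\mathcal H_d$ send the $i$-th basis vector to $\sqrt{b_i}\,e_{x_i}$. Let $C$ be the block diagonal matrix with blocks $C_i:=B_i/b_i$, so that $\tr C_i^p=1$. The operator on the left is $(U\otimes I)C(U\otimes I)^*$. It has the same nonzero eigenvalues as $C^{1/2}AC^{1/2}$, where $A:=U^*U\otimes I$.

The Lieb--Thirring trace inequality \cite{LT,Araki} states that $\tr(C^{1/2}AC^{1/2})^p\leq\tr(A^pC^p)$ for $A,C\geq0$ and $p\geq1$. Here
\[
\tr(A^pC^p)=\sum_{i=1}^m\big((U^*U)^p\big)_{ii}\tr C_i^p=\tr(U^*U)^p=\tr(UU^*)^p.
\]
Since $UU^*=\sum_ib_i\Pi_{x_i}$, the lemma follows.
\end{proof}

Let $g_\sigma$ be the centered normal density on $\R$ with variance $\sigma^2$. The proof of the next lemma uses the regularization and rotation argument of Lieb \cite{Lieb}, followed by the central limit theorem as in Geng and Nair \cite{GN}. Related Gaussian optimization problems in quantum information are surveyed in \cite{DTG}.

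\begin{lem}\label{lem:Gaussian}
Let $1<q<p<\infty$. Every nonnegative $f\in L^1(\R^d)\cap L^q(\R^d)$ satisfies
\[
\|T(f)\|_p\leq K^d\,\|f\|_{L^q},\qquad K:=\sup_{\sigma>0}\frac{\|T(g_\sigma)\|_p}{\|g_\sigma\|_{L^q}}.
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:Gaussian}]
Fix $\delta>0$, put $w(x):=e^{-\delta|x|^2}$, and define
\[
C_\delta:=\sup\big\{\|T(wf)\|_p:f\geq0,\ \|f\|_{L^q}=1\big\}.
\]
By (T1) and H\"older's inequality, $0<C_\delta<\infty$. It is enough to show that $C_\delta\leq K^d$, because $T(wf)\to T(f)$ in trace norm as $\delta\downarrow0$. Below, $p'$ and $q'$ are the conjugate exponents.

\emph{Step 1: maximizers exist and form a compact set.} The function $x\mapsto w(x)\Pi_x$ belongs to the space $L^{q'}$ with values in the trace class. It is therefore a limit of simple functions in that space. It follows that $f\mapsto T(wf)$ is a compact operator from $L^q$ to the trace class.

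A maximizing sequence has a subsequence that converges weakly to some $f\geq0$. Then $\|f\|_{L^q}\leq1$ and $\|T(wf)\|_p=C_\delta$, which forces $\|f\|_{L^q}=1$. So $f$ is a maximizer, and the convergence is strong because $L^q$ is uniformly convex. Thus the set $\mathcal F$ of maximizers is nonempty and compact in $L^q$.

\emph{Step 2: maximizers have a common Gaussian bound.} Let $f\in\mathcal F$ and put $M:=(T(wf)/C_\delta)^{p-1}$. Then $M\geq0$ and $\|M\|_{p'}=1$. The function $h(x):=w(x)\langle e_x,Me_x\rangle$ is continuous and satisfies $0\leq h\leq w$. For $g\geq0$ with $\|g\|_{L^q}=1$,
\[
\int gh\dd x=\tr\big(MT(wg)\big)\leq C_\delta,
\]
with equality for $g=f$. By the equality case of H\"older's inequality, $f=(h/C_\delta)^{1/(q-1)}$. Hence $f$ is continuous and
\begin{equation}\label{eq:decay}
f\leq(w/C_\delta)^{1/(q-1)}.
\end{equation}

\emph{Step 3: doubling.} Let $f\in\mathcal F$, and set
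\[
F(x,y):=f\Big(\frac{x+y}{\sqrt2}\Big)f\Big(\frac{x-y}{\sqrt2}\Big),\qquad \tilde f(x):=\|F(x,\cdot)\|_{L^q}.
\]
If $X$ and $X'$ are independent with density $f^q$, then $\tilde f^q$ is the density of $(X+X')/\sqrt2$. In particular, $\|\tilde f\|_{L^q}=1$.

The weight $w\otimes w$ is invariant under orthogonal maps of $\R^{2d}$, so (T2) gives $\|T((w\otimes w)F)\|_p=C_\delta^2$. We apply Lemma \ref{lem:King} to $(w\otimes w)F$. The corresponding function $G$ satisfies
\[
G(x)=w(x)\,\|T(wF(x,\cdot))\|_p\leq C_\delta\,w(x)\tilde f(x).
\]
By (T1) we obtain $C_\delta^2\leq C_\delta\|T(w\tilde f)\|_p$. Therefore $\tilde f\in\mathcal F$.

\emph{Step 4: there is a Gaussian maximizer.} Iterating Step 3 produces $f_m\in\mathcal F$ such that $f_m^q$ is the density of $2^{-m/2}(X_1+\dots+X_{2^m})$, where the $X_i$ are independent copies of $X$. The means $2^{m/2}\mathbb EX$ of these densities are bounded by \eqref{eq:decay}, so $\mathbb EX=0$. The covariance matrix of $X$ is finite by \eqref{eq:decay}, and it is nondegenerate because $X$ has a density. By the central limit theorem, the measures $f_m^q\dd x$ converge weakly to a centered Gaussian law.

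By Step 1, a subsequence of $(f_m)$ converges in $L^q$ to some $f_\infty\in\mathcal F$. Then $f_\infty^q$ is the density of that Gaussian law. After a rotation, $f_\infty$ is thus a multiple of $g_{\sigma_1}\otimes\dots\otimes g_{\sigma_d}$. Now (T1) and (T2) give
\[
C_\delta=\|T(wf_\infty)\|_p\leq\|T(f_\infty)\|_p\leq K^d.\qedhere
\]
\end{proof}

We now evaluate the constant and choose $q$ so as to fit a given volume.

\begin{lem}\label{lem:trace}
Suppose that $|D|^{2/d}=2\pi e\,s(1+s)$ with $s>0$. Let $\Gamma$ be the operator on $L^2(D)$ with kernel $|D|^{-1}e^{-|x-y|^2/2}$. Then for every real $p>1$,
\[
\tr\Gamma^p\leq\big((1+s)^p-s^p\big)^{-d}.
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:trace}]
By (T3), the operator $T(g_\sigma)$ has the same nonzero eigenvalues as a constant multiple of the kernel
\[
\exp\Big(-\Big(\frac12+\frac1{4\sigma^2}\Big)(x^2+y^2)+xy\Big).
\]
This is a Mehler kernel. Its eigenvalues are proportional to $e^{-m\beta}$, $m=0,1,2,\dots$, where $\cosh\beta=1+1/(2\sigma^2)$, that is, $2\sigma\sinh(\beta/2)=1$. Since $T(g_\sigma)$ has trace one, its eigenvalues are $(1-e^{-\beta})e^{-m\beta}$.

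Put $t:=\log\sigma$. Then
\[
\|T(g_\sigma)\|_p=e^{-(1-1/p)R(t)},\qquad R(t):=\frac{\log(1-e^{-p\beta})-p\log(1-e^{-\beta})}{p-1}.
\]
Differentiating $R$ and $t=-\log(2\sinh(\beta/2))$ with respect to $\beta$, we find
\[
R'(t)=\frac{p}{p-1}\left(1-\frac{\tanh(\beta/2)}{\tanh(p\beta/2)}\right).
\]
The quotient of hyperbolic tangents has logarithmic derivative $1/\sinh\beta-p/\sinh(p\beta)>0$. It therefore increases from $1/p$ to $1$ as $\beta$ runs over $(0,\infty)$. Since $t$ decreases with $\beta$, the function $R$ is convex and $0<R'<1$.

Define $t_0$ by $e^{2t_0}=s(1+s)$. At $t=t_0$ we have $e^{-\beta}=s/(1+s)$, and so
\begin{equation}\label{eq:R0}
(p-1)R(t_0)=\log\big((1+s)^p-s^p\big).
\end{equation}
Let $\vartheta:=R'(t_0)$, and choose $q\in(1,p)$ with $1-1/q=\vartheta(1-1/p)$. Put $c:=\frac12\log(2\pi e)$. Since $\log q\leq q-1$,
\[
\|g_\sigma\|_{L^q}=(2\pi\sigma^2)^{-(1-1/q)/2}\,q^{-1/(2q)}\geq e^{-(1-1/q)(t+c)}.
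\]
By convexity, $R(t)-\vartheta t$ is smallest at $t_0$. So the constant of Lemma \ref{lem:Gaussian} satisfies
\[
\log K\leq-(1-1/p)\big(R(t_0)-\vartheta(t_0+c)\big).
\]

Apply that lemma to $f=\mathbbm 1_D/|D|$. We have $\log|D|=d(t_0+c)$, and hence $\log\|f\|_{L^q}=-(1-1/p)\,\vartheta\,d(t_0+c)$. Using (T3), we conclude that
\[
\log\|\Gamma\|_p=\log\|T(f)\|_p\leq-(1-1/p)\,d\,R(t_0).
\]
In view of \eqref{eq:R0}, this is the assertion.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:iff}}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Write $\mu=\mu_k(D)$ and $\tau=\tau_D$. Suppose first that $\mu\leq r\lambda_1$ and $0<\theta<1-r$. Define $t_0>0$ by $V_\theta e^{-(1-\theta)\lambda_1t_0}=1$. Bounding $\mathbb P_x(\tau>t)$ by $1$ for $t\leq t_0$ and by \eqref{eq:Vogt} for $t>t_0$, we get
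\begin{align*}
\mathbb E_xe^{\mu\tau}&=1+\int_0^\infty\mu e^{\mu t}\,\mathbb P_x(\tau>t)\dd t\\
&\leq e^{\mu t_0}\Big(1+\frac{\mu}{(1-\theta)\lambda_1-\mu}\Big)\leq\frac{1-\theta}{1-\theta-r}\,V_\theta^{\,r/(1-\theta)}.
\end{align*}
Let $w$ be as in Definition \ref{def:M}. The process $e^{\mu(t\wedge\tau)}w(W_{t\wedge\tau})$ is a local martingale dominated by the integrable variable $e^{\mu\tau}\max|w|$. Therefore
\[
w(x)=\mathbb E_x\big[e^{\mu\tau}w(W_\tau)\big]\leq\mathbb E_x\big[e^{\mu\tau}\big]\max_{\partial D}w^+.
\]
This proves \eqref{eq:Mbound}, and shows that $\M_k(D)<\infty$ for $k\leq n(D)$.

Now suppose that $\mu\geq\lambda_1$. It suffices to find a solution $w$ that is positive somewhere and is nonpositive on $\partial D$. If $\mu$ is a Dirichlet eigenvalue, take a corresponding eigenfunction with a suitable sign. Otherwise $\mu>\lambda_1$, and there is $z\in H_0^1(D)$ with $\Delta z+\mu z=\mu$. As $D$ is Lipschitz, these functions are continuous on $\overline D$ and vanish on $\partial D$. The function $w:=z-1$ solves $\Delta w+\mu w=0$ and equals $-1$ on $\partial D$. Testing the equation for $z$ against a positive first Dirichlet eigenfunction $u$ gives
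\[
(\mu-\lambda_1)\int_Dwu\dd x=\lambda_1\int_Du\dd x>0.
\]
So $w$ is positive somewhere, and $\M_k(D)=\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:count} and Corollary \ref{cor:table}}

As in Kr\"oger's proof of \eqref{eq:Kroger}, we average over plane waves. The difference is that the resulting operator is estimated in a Schatten norm with $p$ near $1$ rather than in the operator norm.

\begin{proof}[Proof of Theorem \ref{thm:count}]
By scaling, assume that $\Lambda=d/(1-\epsilon)$. Then $|D|^{2/d}=2\pi e\,s(1+s)$, so Lemma \ref{lem:trace} applies.

Let $P$ be the orthogonal projection in $L^2(D)$ onto the span of the Neumann eigenfunctions with eigenvalue below $\Lambda$. Its rank is $N:=N(D,\Lambda)$. The functions $\psi_\xi(x):=|D|^{-1/2}e^{i\xi\cdot x}$ belong to $H^1(D)$ and have unit norm in $L^2(D)$. By the spectral theorem,
\[
|\xi|^2=\int_D|\nabla\psi_\xi|^2\dd x\geq\Lambda\big(1-\|P\psi_\xi\|^2\big).
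\]
The average with respect to $\gamma_d$ of the projections onto $\psi_\xi$ is the operator $\Gamma$ of Lemma \ref{lem:trace}. Integrating the last inequality therefore gives $d\geq\Lambda(1-\tr P\Gamma)$, that is, $\tr P\Gamma\geq\epsilon$. By H\"older's inequality for Schatten norms,
\[
\epsilon\leq N^{1-1/p}\,\|\Gamma\|_p\qquad\text{for all }p>1.
\]
Put $m:=\log(1/\epsilon)$ and $\Phi(p):=\log((1+s)^p-s^p)$. Lemma \ref{lem:trace} now yields
\begin{equation}\label{eq:pre_count}
\log N\geq\frac{d\,\Phi(p)}{p-1}-\frac{pm}{p-1}.
\end{equation}

Let $\beta:=H'(s)=\log(1+1/s)$ and $v:=\beta^2s(1+s)$. We have $\Phi(1)=0$ and $\Phi'(1)=H(s)$, and for $p\geq1$,
\[
-\Phi''(p)=\frac{\beta^2}{4\sinh^2(p\beta/2)}\leq\frac{\beta^2}{4\sinh^2(\beta/2)}=v\leq1.
\]
By Taylor's formula, \eqref{eq:pre_count} implies
\[
\log N\geq dH(s)-m-\frac{(p-1)dv}{2}-\frac{m}{p-1}.
\]
The choice $p-1=\sqrt{2m/(dv)}$ gives \eqref{eq:count}. Since $v\leq1$, we also get \eqref{eq:count_simple}.
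\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:table}]
The lower bound is \eqref{eq:count_simple} with $\epsilon=1/d$. For the upper bound take $D=B$ and $\Lambda=\kappa d^2/\alpha_d$, as dictated by \eqref{eq:kappa_ball}. The integer $L$ of Lemma \ref{lem:ball} then satisfies $L/d\to s$, so that lemma gives $\limsup N(B,\Lambda)^{1/d}\leq e^{H(s)}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rate} and Corollary \ref{cor:LW}}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
The positive root of $s(1+s)=1/4$ is $s_*=(\sqrt2-1)/2$. Since $1+s_*=(1+\sqrt2)/2$ and $1/s_*=2(1+\sqrt2)$,
\[
H(s_*)=\sqrt2\log(1+\sqrt2)-\log2=\log\varrho.
\]

Scale $D$ so that $|D|=|B|$. The Faber--Krahn inequality states that $\lambda_1(D)\geq\lambda_1(B)$, and so $n(D)\geq N(D,\lambda_1(B))$. Apply \eqref{eq:count_simple} with $\Lambda=\lambda_1(B)$ and $\epsilon=1/d$. By \eqref{eq:ball_facts} and \eqref{eq:kappa_ball}, we have $s=s_*+O(d^{-2/3})$. Hence, uniformly in $D$,
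\[
\log n(D)\geq d\log\varrho-O\big(\sqrt{d\log d}\big).
\]

In the other direction, apply Lemma \ref{lem:ball} with $\Lambda=\lambda_1(B)$. Then $L/d=s_*+O(d^{-2/3})$, and therefore
\[
\log n_d\leq\log n(B)\leq d\log\varrho+O(d^{1/3}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:LW}]
The error formula for the trapezoid rule gives
\[
H(s)=1+\int_s^{s+1}\log x\dd x\geq1+\frac12\log\big(s(1+s)\big)+\frac1{12(1+s)^2}.
\]
Suppose that $\kappa:=\kappa(D,\Lambda)\leq d^{2/5}$, and use \eqref{eq:count_simple} with $\epsilon=1/d$. We have $(1+s)^2\leq1+2\kappa\leq3d^{2/5}$ and $(1-1/d)^{d/2}\geq1/2$. So for all large $d$,
\begin{equation}\label{eq:beyond_Weyl}
N(D,\Lambda)\geq\frac{(e\sqrt\kappa)^d}{2d}\exp\Big(\frac{d^{3/5}}{36}-\sqrt{2d\log d}\Big)\geq2e\,(e\sqrt\kappa)^d.
\end{equation}

Let $\kappa_i:=\kappa(D,\lambda_i)$. The Li--Yau inequality \cite{LY} and $\alpha_d\leq1$ give
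\[
i\leq\Big(1+\frac2d\Big)^{d/2}\,\frac{\omega_d|D|\lambda_i^{d/2}}{(2\pi)^d}\leq e\,(e\sqrt{\kappa_i})^d.
\]
If $\kappa_i\leq d^{2/5}$, then \eqref{eq:beyond_Weyl} shows that $N(D,\lambda_i)\geq2i$. If $\kappa_i>d^{2/5}$, use \eqref{eq:beyond_Weyl} at the smaller value of $\Lambda$ for which $\kappa=d^{2/5}$. This gives $N(D,\lambda_i)\geq2d^{d/5}\geq2i$.

In both cases we also have $N(D,\lambda_i)\geq n_d$. Averaging the two bounds, $N(D,\lambda_i)\geq i+n_d/2$. By Theorem \ref{thm:rate}, $n_d/2\geq b^d$ for large $d$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ball}}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
Put $\epsilon:=\eta/10$ and $m:=\log(1/\epsilon)$. Fix an integer $L_0\geq32/\eta$ so large that
\begin{equation}\label{eq:L0}
\Big(1+\frac\eta4\Big)\Big(1-\sqrt{4m/L_0}\Big)\geq1+\frac\eta8,
\end{equation}
and let $C:=2L_0+1$. In what follows, $d\geq L_0$ is large in terms of $\eta$ only.

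Let $L$ be the integer that Lemma \ref{lem:ball} associates with $\mu_k(B)$, and put $t:=L/d$. That lemma gives
\begin{equation}\label{eq:k_upper}
k\leq d\,e^{dH(t)}\qquad\text{and}\qquad k\leq d(d+1)^L\leq d^{2L+1}.
\end{equation}
Since $k\geq d^C$, we have $L\geq L_0$.

Apply Theorem \ref{thm:count} with $\Lambda:=(1+\eta)\mu_k(B)$. We have
\[
\mu_k(B)\geq L(L+d-2)\geq(1-2/d)\,d^2\,t(1+t),
\]
and $(1-\epsilon)(1+\eta)\geq1+4\eta/5$. By \eqref{eq:ball_facts} and \eqref{eq:kappa_ball}, for large $d$,
\[
s(1+s)\geq(1+\eta/4)^2\,t(1+t),\qquad\text{and hence}\qquad s\geq(1+\eta/4)\,t.
\]
Let $\zeta:=\sqrt{2ms(1+s)/d}$. Since $sd\geq L\geq L_0$ and $d\geq L_0$,
\[
\frac\zeta s=\sqrt{2m\Big(\frac1{sd}+\frac1d\Big)}\leq\sqrt{\frac{4m}{L_0}}.
\]
It follows from \eqref{eq:L0} that $s-\zeta\geq(1+\eta/8)t$.

The function $H$ is increasing and concave, so \eqref{eq:count} yields
\begin{align*}
\log N(D,\Lambda)+m&\geq d\big(H(s)-H'(s)\zeta\big)\geq dH(s-\zeta)\\
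&\geq dH\big((1+\eta/8)t\big)\geq dH(t)+\frac\eta8\,L\log\Big(1+\frac d{2L}\Big).
\end{align*}
The last step uses $H'\geq H'(2t)$ on $[t,2t]$. The final term increases with $L$. Its value at $L_0$ is at least $4\log(1+d/(2L_0))$, which exceeds $m+\log d$ for large $d$. Comparing with \eqref{eq:k_upper}, we get $N(D,\Lambda)\geq k$. This means that $\mu_k(D)<\Lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:asymptotic}}

\begin{proof}[Proof of Theorem \ref{thm:asymptotic}]
Both $\M_k(D)$ and $\mu_k/\lambda_1$ are scale invariant, so we assume that $|D|=|B|$.

Suppose that $s>0$ satisfies $\limsup d^{-1}\log k<H(s)$. By Corollary \ref{cor:table}, for large $d$ every such $D$ has $\mu_k(D)<s(1+s)d^2/\alpha_d$. Together with the Faber--Krahn inequality and \eqref{eq:ball_facts}, this gives
\begin{equation}\label{eq:ratio}
\limsup_{d\to\infty}\,\sup_D\frac{\mu_k(D)}{\lambda_1(D)}\leq4s(1+s).
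\end{equation}

(i) If $\limsup k^{1/d}<\varrho$, we can take $s<s_*$. The right-hand side of \eqref{eq:ratio} is then less than $1$. So \eqref{eq:Mbound} applies with $r$ and $\theta$ independent of $d$, and it gives $\log\M_{k,d}=O(d)$. If $\liminf k^{1/d}>\varrho$, then $k>n(B)$ for large $d$ by Theorem \ref{thm:rate}. In that case $\M_k(B)=\infty$ by Theorem \ref{thm:iff}.

(ii) Now \eqref{eq:ratio} holds for every $s>0$, so $\mu_k(B)=o(d^2)$. By Theorem \ref{thm:ball} and the Faber--Krahn inequality, we may use \eqref{eq:Mbound} for all $D$ with
\[
r=(4+o(1))\,\frac{\mu_k(B)}{d^2}\longrightarrow0.
\]
For each fixed $\theta\in(0,1)$ this gives
\[
\log\M_{k,d}\leq rd\left(\frac{1}{2(1-\theta)}\log\frac{1+\theta^{-1/2}}{2}+o(1)\right).
\]
The first term in the parentheses tends to $1/8$ as $\theta\uparrow1$. Hence
\[
\log\M_{k,d}\leq(1+o(1))\,\frac{\mu_k(B)}{2d}.
\]

For the lower bound, let $\mu:=\mu_k(B)$, which is less than $\lambda_1(B)$ for large $d$. The function $w(x)=\mathbb E_xe^{\mu\tau_B}$ solves $\Delta w+\mu w=0$ in $B$ and equals $1$ on $\partial B$. Since $\mathbb E_0\tau_B=1/(2d)$, Jensen's inequality gives
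\[
\M_{k,d}\geq\M_k(B)\geq w(0)\geq e^{\mu/(2d)}.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{MPW23}

\bibitem[Ara90]{Araki} H. Araki. On an inequality of Lieb and Thirring. \emph{Lett. Math. Phys.} 19 (1990), 167--170.

\bibitem[BLP09]{BLP} R. Benguria, M. Levitin, and L. Parnovski. Fourier transform, null variety, and Laplacian's eigenvalues. \emph{J. Funct. Anal.} 257 (2009), 2088--2123.

\bibitem[BH19]{BH} D. Bucur and A. Henrot. Maximization of the second non-trivial Neumann eigenvalue. \emph{Acta Math.} 222 (2019), 337--361.

\bibitem[CMS19]{CMS} G. Cox, S. MacLachlan, and L. Steeves. Isoperimetric relations between Dirichlet and Neumann eigenvalues. Preprint, 2019.

\bibitem[DHT25]{DHT} J. de Dios Pont, A. Hsu, and M. A. Taylor. Sharp bounds on the failure of the hot spots conjecture. arXiv:2508.16321, 2025.

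\bibitem[DTG18]{DTG} G. De Palma, D. Trevisan, and V. Giovannetti. Gaussian optimizers for entropic inequalities in quantum information. \emph{J. Math. Phys.} 59 (2018), 081101.

\bibitem[Fil05]{Filonov05} N. Filonov. On an inequality between Dirichlet and Neumann eigenvalues for the Laplace operator. \emph{St. Petersburg Math. J.} 16 (2005), 413--416.

\bibitem[Fil]{FilonovLarge} N. Filonov. Inequalities between Dirichlet and Neumann eigenvalues in large dimensions. Preprint. (Cited from memory, for attribution only.)

\bibitem[Fre24]{Freitas} P. Freitas. On the (growing) gap between Dirichlet and Neumann eigenvalues. Preprint, 2024.

\bibitem[Fri91]{Friedlander} L. Friedlander. Some inequalities between Dirichlet and Neumann eigenvalues. \emph{Arch. Rational Mech. Anal.} 116 (1991), 153--160.

\bibitem[GN14]{GN} Y. Geng and C. Nair. The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages. \emph{IEEE Trans. Inform. Theory} 60 (2014), 2087--2104.

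\bibitem[Kin03]{King} C. King. Maximal $p$-norms of entanglement breaking channels. \emph{Quantum Inf. Comput.} 3 (2003), 186--190.

\bibitem[Kr\"o92]{Kroger} P. Kr\"oger. Upper bounds for the Neumann eigenvalues on a bounded domain in Euclidean space. \emph{J. Funct. Anal.} 106 (1992), 353--357.

\bibitem[LW86]{LW} H. A. Levine and H. F. Weinberger. Inequalities between Dirichlet and Neumann eigenvalues. \emph{Arch. Rational Mech. Anal.} 94 (1986), 193--208.

\bibitem[LY83]{LY} P. Li and S.-T. Yau. On the Schr\"odinger equation and the eigenvalue problem. \emph{Comm. Math. Phys.} 88 (1983), 309--318.

\bibitem[Lie90]{Lieb} E. H. Lieb. Gaussian kernels have only Gaussian maximizers. \emph{Invent. Math.} 102 (1990), 179--208.

\bibitem[LT76]{LT} E. H. Lieb and W. Thirring. Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities. In \emph{Studies in Mathematical Physics}, Princeton University Press, 1976, 269--303.

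\bibitem[MPW23]{MPW} P. Mariano, H. Panzo, and J. Wang. Improved upper bounds for the Hot Spots constant of Lipschitz domains. \emph{Potential Anal.} 59 (2023), 771--787.

\bibitem[Nit11]{Nittka} R. Nittka. Regularity of solutions of linear second order elliptic and parabolic boundary value problems on Lipschitz domains. \emph{J. Differential Equations} 251 (2011), 860--880.

\bibitem[Pay55]{Payne} L. E. Payne. Inequalities for eigenvalues of membranes and plates. \emph{J. Rational Mech. Anal.} 4 (1955), 517--529.

\bibitem[P\'ol52]{Polya} G. P\'olya. Remarks on the foregoing paper. \emph{J. Math. Physics} 31 (1952), 55--57.

\bibitem[Roh25]{Rohleder} J. Rohleder. Inequalities between Neumann and Dirichlet Laplacian eigenvalues on planar domains. \emph{Math. Ann.}, 2025.

\bibitem[RRS16]{RRS} G. Rozenblum, M. Ruzhansky, and D. Suragan. Isoperimetric inequalities for Schatten norms of Riesz potentials. \emph{J. Funct. Anal.} 271 (2016), 224--239.

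\bibitem[Ste23]{Steinerberger} S. Steinerberger. An upper bound on the hot spots constant. \emph{Rev. Mat. Iberoam.} 39 (2023).

\bibitem[Vog19]{Vogt} H. Vogt. $L_\infty$-estimates for the torsion function and $L_\infty$-growth of semigroups satisfying Gaussian bounds. \emph{Potential Anal.} 51 (2019), 37--47.

\bibitem[Wat44]{Watson} G. N. Watson. \emph{A Treatise on the Theory of Bessel Functions}. Second edition, Cambridge University Press, 1944.

\bibitem[Wei56]{Weinberger} H. F. Weinberger. An isoperimetric inequality for the $N$-dimensional free membrane problem. \emph{J. Rational Mech. Anal.} 5 (1956), 633--636.

\end{thebibliography}

\end{document}
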